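\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{KT}{Khinchin's Theorem}
\newtheorem*{DI}{Doob's Inequality}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathcal{E}}
\allowdisplaybreaks

\begin{document}

\title[Haynes's theorem on intermediate convergents]
{A short proof of Haynes's theorem\\ on intermediate convergents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khinchin showed that a slowly growing function has a mean value along the
partial quotients of almost every real number. Haynes found a quantitative
analogue for sums over the intermediate convergents of height at most $Q$. We
give a short proof of Haynes's theorem which assumes nothing from the metric
theory of continued fractions. His sum and the logarithm of the denominator
$q_n$ are both governed by sums of a monotone function along the Markov chain
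$q_{n-1}/q_n$, and after centering these sums stay within a bounded distance
of a martingale. The error term improves to
$O((\log Q)^{1/2}(\log\log Q)^{1/2+\epsilon})$. We also correct an index in
the leading constant, and the range of a parameter, in the original statement.
\end{abstract}

\maketitle

\section{Definitions and Statement of Results}
Let $x=[a_0;a_1,a_2,\ldots]$ be an irrational number, with principal
convergents $p_n/q_n=[a_0;a_1,\ldots,a_n]$, and put $p_{-1}=1$, $q_{-1}=0$.
The sums studied here are unchanged when an integer is added to $x$, so we
take $0<x<1$. Probabilities and expectations refer to Lebesgue measure.
Implied constants may depend on $x$ and on the functions and parameters in
the statement at hand, unless they are called absolute.

The subject starts from the following result of \cite{khinchin}.
\begin{KT}
If $F$ is a non-negative arithmetical function with $F(r)=O(r^{1/2-\delta})$
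for some $\delta>0$, then for almost every $x$
\[
\frac1n\sum_{k=1}^nF(a_k)\longrightarrow
\frac1{\log2}\sum_{r=1}^\infty F(r)\log\left(1+\frac1{r(r+2)}\right).
\]
\end{KT}

Haynes \cite{haynes} gave an analogue for the fractions
\begin{equation}\label{beta}
\beta_{n,m}=[0;a_1,\ldots,a_{n-1},m]
=\frac{mp_{n-1}+p_{n-2}}{mq_{n-1}+q_{n-2}}\qquad(n,m\ge1).
\end{equation}
The denominator shown is the reduced one, and is called the \emph{height}
$h(\beta_{n,m})$. The fractions with $1\le m\le a_n$ are distinct, and they
form the set $\E(x)$ of principal and \emph{intermediate convergents} to $x$.
Given a non-negative arithmetical function $g$, let $c(\beta)$ be the value
of $g$ at the last partial quotient of $\beta$, and set
\[
M_Q(x)=\sum_{\substack{\beta\in\E(x)\\ h(\beta)\le Q}}c(\beta).
\]
A rational number has two expansions, so this definition has two readings.
We treat them together by means of an auxiliary function $w$.
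\begin{itemize}
\item[(A)] Use the expansion (\ref{beta}) as it stands, so that
$c(\beta_{n,m})=g(m)$ for $1\le m\le a_n$. In this case put $w(m)=g(m)$.
\item[(B)] Use the expansion whose last partial quotient exceeds one, and give
the integer $\beta_{1,1}$ the weight $g(1)$. In this case put $w(m)=g(m+1)$.
\end{itemize}
We prove Haynes's main theorem in the following form.

\begin{theorem}\label{main}
Suppose that $g\ge0$ and that $g(m)=O(m^{-1/2-\gamma})$ for some $\gamma>0$.
Let $\epsilon>0$. Under either reading, almost every $x$ satisfies
\begin{align*}
M_Q(x)={}&\frac{12}{\pi^2}\left(\sum_{m=1}^\infty
w(m)\log\left(1+\frac1m\right)\right)\log Q\\
&+O\left((\log Q)^{1/2}(\log\log Q)^{1/2+\epsilon}\right)
\qquad(Q\to\infty).
\end{align*}
\end{theorem}

In \cite[Theorem 1]{haynes} the series has $g(m)$ in place of $w(m)$, and the
error term is
\begin{equation}\label{olderror}
O\left((\log Q)^{1-\gamma/2}(\log\log Q)^{5/8+\epsilon-\gamma^2}\right).
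\end{equation}
That statement needs two corrections. First, its constant is the one
belonging to (A), although the convention adopted in \cite{haynes} is (B).
Under (B) the shift of index is necessary: if $g$ is the indicator function of
$\{1\}$ then $M_Q(x)=1$ for all $Q$, while the unshifted series equals
$\log2$. Second, (\ref{olderror}) is false in general when $\gamma\ge1$, as we
show at the end of Section \ref{mainsection}. In the whole remaining range
$0<\gamma<1$ our error term is smaller than (\ref{olderror}).

Theorem \ref{main} comes from two applications of a single estimate. Write
\[
s_n=\frac{q_{n-1}}{q_n},\qquad
\nu(f)=\frac1{\log2}\int_0^1\frac{f(s)}{1+s}\,ds,\qquad
R_n(f)=\sum_{k=1}^nf(s_k)-n\,\nu(f).
\]

\begin{theorem}\label{chain}
Let $f:(0,1]\to[0,\infty)$ be non-increasing and square integrable. Then for
every $K\ge1$, with an absolute implied constant,
\begin{equation}\label{maximal}
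E\left(\max_{n\le K}R_n(f)^2\right)\ll K\int_0^1f(s)^2\,ds.
\end{equation}
Consequently $R_n(f)=O(n^{1/2}(\log n)^{1/2+\epsilon})$ almost everywhere, for
each $\epsilon>0$.
\end{theorem}

The choice $f(s)=\sum_{m\le1/s}w(m)$ adds up the weights. The choice
$f(s)=-\log s$ tells us where the summation stops, namely at the index
$N=N(Q,x)\ge1$ defined by
\begin{equation}\label{Ndef}
q_{N-1}+q_{N-2}\le Q<q_N+q_{N-1}.
\end{equation}

Haynes reaches his main theorem through a result for more general weights
\cite[Theorem 3]{haynes}. We do not need that result, but it also follows
quickly from (\ref{maximal}). In the version below the main term is corrected,
a regularity hypothesis on $g$ is dropped, and the exponent of $\log Q$ in the
first error term is lowered from $3/4$ to $1/2$.

\begin{theorem}\label{general}
Suppose that $g\ge0$ and $\sum_m g(m)/m<\infty$, and let $\delta,\epsilon>0$.
Put $G(y)=\sum_{m\le y}g(m)$, $T=N(\log N)^{1/2+\delta}$ and
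$T'=N(\log N)^{1+\delta}$. Under either reading, almost every $x$ satisfies
\begin{align*}
M_Q(x)={}&\frac{12}{\pi^2}\left(\sum_{m\le T}
w(m)\log\left(1+\frac1m\right)\right)\log Q\\
&+O\left(G(T)^{1/2}(\log Q)^{1/2}(\log\log Q)^{1/2+\epsilon}\right)
+O\left(G(T')\right)\qquad(Q\to\infty).
\end{align*}
\end{theorem}

Let us compare our argument with the earlier ones. The proof in \cite{haynes}
quotes the Gauss--Kuzmin theorem, the weak dependence of partial quotients, a
quantitative Khinchin--L\'evy theorem for $\log q_n$, and a lemma of Diamond
and Vaaler \cite{diamond}. It then estimates variances and covariances of
truncated double sums and interpolates along a subsequence. One could shorten
it by quoting more, namely a quantitative form of Khinchin's Theorem (see de
Vroedt \cite{devroedt}, or \cite[Corollary 2]{haynes2}) alongside the estimate
for $\log q_n$ (see \cite{philipp,stackelberg}, or \cite{aggarwal} for an
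approach through homogeneous dynamics). The work then lies in those two
theorems and in the mixing estimates behind them. Here both follow from one
argument, given in full. Our proof of Theorem \ref{main} has no covariance
estimates and no truncation, and apart from the basic identities for
convergents it quotes only Doob's inequality.

The individual tools are known, and what we contribute is this way of
combining them. The Markov property of $(s_n)$ is the classical
Brod\'en--Borel--L\'evy formula \cite[Chapter 1]{IK}. Kamie\'nski
\cite{kamienski} has used it, together with mixing and cumulant bounds, to
study the convergence to Khinchin's constant. The contraction in Lemma
\ref{halving} is Iosifescu's route to the Gauss--Kuzmin--L\'evy theorem
\cite{iosifescu}, \cite[Chapter 2]{IK}. The passage from a Markov chain to a
martingale is the method of Gordin and Lif\v{s}ic \cite{gordin}, and a
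different martingale attached to intermediate convergents was studied by
Haynes and Vaaler \cite{HV}. The grouping of fractions in Section
\ref{mainsection} is taken from \cite{haynes}, and the treatment of large
partial quotients in the proof of Theorem \ref{general} follows
\cite{diamond}.

\section{Proof of Theorem \ref{chain}}
We need the following textbook fact \cite[Section 4.4]{durrett}.
\begin{DI}
If $D_1,\ldots,D_K$ are square integrable martingale differences, then
\[
E\left(\max_{n\le K}(D_1+\cdots+D_n)^2\right)\le4\sum_{k=1}^KE(D_k^2).
\]
\end{DI}

Fix $n\ge0$ and the partial quotients $a_1,\ldots,a_n$. Then
$y=[a_{n+1};a_{n+2},\ldots]$ ranges over the irrationals in $(1,\infty)$, and
\[
x=\frac{p_ny+p_{n-1}}{q_ny+q_{n-1}}
=\frac{p_n}{q_n}+\frac{(-1)^n}{q_n^2(y+s_n)}.
\]
Thus $t=(1+s_n)/(y+s_n)$ is an affine function of $x$, and so, given
$a_1,\ldots,a_n$, it is uniformly distributed on $(0,1)$. Solving for $y$
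gives $a_{n+1}=\kappa(s_n,t)$, where
\[
\kappa(s,t)=\left\lfloor\frac1t+s\left(\frac1t-1\right)\right\rfloor .
\]
For a positive integer $k$ we have
\begin{equation}\label{tail}
\kappa(s,t)\ge k\quad\text{if and only if}\quad t\le\frac{1+s}{k+s}.
\end{equation}
Since $s_{n+1}=1/(s_n+a_{n+1})$, every Borel function $\phi$ on $(0,1]$ which
is bounded below satisfies
\begin{equation}\label{markov}
E\big(\phi(s_{n+1})\mid a_1,\ldots,a_n\big)=P\phi(s_n),
\end{equation}
where, for $0\le s\le1$,
\begin{equation}\label{Pdef}
P\phi(s)=\int_0^1\phi\left(\frac1{s+\kappa(s,t)}\right)dt
=\sum_{k=1}^\infty\frac{1+s}{(k+s)(k+1+s)}\,\phi\left(\frac1{k+s}\right).
\end{equation}
Write $\osc\phi=\sup\phi-\inf\phi$.

\begin{lemma}\label{halving}
Let $\phi\ge0$ be monotone, with $P\phi$ finite on $[0,1]$. Then $P\phi$ is
monotone, $\osc P\phi\le\frac12\osc\phi$, and $\nu(P\phi)=\nu(\phi)$.
\end{lemma}
\begin{proof}
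For fixed $t$ the quantity $s+\kappa(s,t)$ increases with $s$, so the integral
in (\ref{Pdef}) is monotone in $s$. The series in (\ref{Pdef}) gives
\[
P\phi(0)=\sum_{k\ge1}\frac{\phi(1/k)}{k(k+1)},\qquad
P\phi(1)=2\sum_{k\ge2}\frac{\phi(1/k)}{k(k+1)},
\]
so that $P\phi(0)=\frac12\phi(1)+\frac12P\phi(1)$. As $P\phi(1)$ is an average
of values of $\phi$,
\[
\osc P\phi=|P\phi(0)-P\phi(1)|=\tfrac12|\phi(1)-P\phi(1)|\le\tfrac12\osc\phi.
\]
Finally, the substitutions $y=k+s$ and $v=1/y$ show that
\[
\int_0^1\frac{P\phi(s)}{1+s}\,ds=\int_1^\infty\frac{\phi(1/y)}{y(y+1)}\,dy
=\int_0^1\frac{\phi(v)}{1+v}\,dv.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
We may assume that $\int_0^1f^2=1$. The $k$th coefficient in (\ref{Pdef}) is
at most $2/(k(k+1))$, hence at most six times the length of the interval
$[1/(k+2),1/(k+1)]$. On that interval $f\ge f(1/(k+s))$. Therefore
$P(f^2)\le6$, and $0\le Pf\le3$ by the Cauchy--Schwarz inequality.

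By Lemma \ref{halving}, for each $j\ge1$ the function $P^jf$ is monotone, has
oscillation at most $3\cdot2^{1-j}$, and satisfies $\nu(P^jf)=\nu(f)$. Since
$\nu$ is an average, it follows that $|P^jf-\nu(f)|\le3\cdot2^{1-j}$. So the
series
\[
u=\sum_{j=1}^\infty\big(P^jf-\nu(f)\big)
\]
converges uniformly on $[0,1]$, with $|u|\le6$, and applying $P$ term by term
gives $P(f+u)=u+\nu(f)$. For $k\ge1$ put
\[
D_k=f(s_k)+u(s_k)-u(s_{k-1})-\nu(f).
\]
By (\ref{markov}) this is $(f+u)(s_k)$ minus its conditional expectation given
$a_1,\ldots,a_{k-1}$. Hence the $D_k$ are martingale differences, and
\[
E(D_k^2)\le E\big((f+u)(s_k)^2\big)\le2\sup P(f^2)+2\sup u^2\le84.
\]
The terms involving $u$ telescope, so $R_n(f)$ differs from $D_1+\cdots+D_n$
by at most $12$. Doob's inequality now gives (\ref{maximal}).

By (\ref{maximal}) the series
$\sum_{j\ge1}2^{-j}j^{-1-2\epsilon}\max_{n\le2^j}R_n(f)^2$ has finite
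expectation, so for almost every $x$ its terms are bounded. Choosing $j$ with
$2^{j-1}<n\le2^j$ gives the last assertion.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{mainsection}
We begin with two observations which hold for every $g\ge0$. Put
$W(y)=\sum_{m\le y}w(m)$. The first observation is that
\begin{equation}\label{sandwich}
\sum_{k=1}^{N-1}W(a_k)\le M_Q(x)\le g(1)+\sum_{k=1}^{N}W(a_k).
\end{equation}
Indeed, under (A) we divide $\E(x)$ into the blocks
$\{\beta_{k,1},\ldots,\beta_{k,a_k}\}$. Under (B) we use the identity
$\beta_{k+1,1}=\beta_{k,a_k+1}$ to divide $\E(x)\setminus\{\beta_{1,1}\}$ into
the blocks $\{\beta_{k,2},\ldots,\beta_{k,a_k+1}\}$. In both cases the $k$th
block has total weight $W(a_k)$, and its heights lie in
$[q_{k-1}+q_{k-2},\,q_k+q_{k-1}]$. By (\ref{Ndef}) the blocks with $k<N$ are
counted in full and those with $k>N$ are not counted at all, which proves
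(\ref{sandwich}). Note also that
\begin{equation}\label{floor}
a_k=\lfloor1/s_k\rfloor\qquad(k\ne2),
\end{equation}
because $1/s_k=a_k+s_{k-1}$ and $0\le s_{k-1}<1$ for these $k$.

The second observation is the Khinchin--L\'evy theorem with an error term.
For $f(s)=-\log s$ the sum $\sum_{k\le n}f(s_k)$ telescopes to $\log q_n$, and
\[
\nu(f)=\frac1{\log2}\sum_{r=1}^\infty\frac{(-1)^{r-1}}{r^2}
=\frac{\pi^2}{12\log2}=:\lambda.
\]
Since $q_{N-1}\le Q<q_{N+1}$, Theorem \ref{chain} shows that almost everywhere
$\log Q=\lambda N+O(N^{1/2}(\log N)^{1/2+\epsilon})$. In particular
$N\asymp\log Q$, and so
\begin{equation}\label{Nest}
N=\frac{12\log2}{\pi^2}\log Q
+O\left((\log Q)^{1/2}(\log\log Q)^{1/2+\epsilon}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Decreasing $\gamma$ if necessary, we may suppose that $\gamma<1/2$. The
function $f(s)=W(1/s)$ is non-increasing and is $O(s^{\gamma-1/2})$, so it is
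square integrable. It is the sum over $m$ of $w(m)$ times the indicator
function of $(0,1/m]$, whence
\[
\nu(f)=\frac1{\log2}\sum_{m=1}^\infty w(m)\log\left(1+\frac1m\right).
\]
By (\ref{floor}) and Theorem \ref{chain}, for almost every $x$ both bounds in
(\ref{sandwich}) equal $N\nu(f)+O(N^{1/2}(\log N)^{1/2+\epsilon})$.
Substituting (\ref{Nest}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $w$ vanishes identically then $M_Q(x)\le g(1)$ and there is nothing to
prove. Otherwise, for $j$ large, put
\[
t_j=2^jj^{(1+\delta)/2},\qquad t_j'=2^jj^{1+\delta/2},\qquad
f_j(s)=W(\min\{1/s,t_j\}).
\]
Then $\int_0^1f_j^2\le W(t_j)\sum_mw(m)/m\ll W(t_j)$. By (\ref{maximal}),
Chebyshev's inequality and the Borel--Cantelli lemma, almost everywhere
\[
\max_{n\le2^j}|R_n(f_j)|\ll W(t_j)^{1/2}\,2^{j/2}j^{1/2+\epsilon}.
\]
By (\ref{tail}), the conditional probability that $a_k>y$, given the earlier
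partial quotients, is at most $2/y$. So the probability that two of
$a_1,\ldots,a_{2^j}$ exceed $t_j$ is $O(j^{-1-\delta})$, and the probability
that one of them exceeds $t_j'$ is $O(j^{-1-\delta/2})$. For almost every $x$,
therefore, neither event occurs when $j$ is large, and (\ref{floor}) gives
\[
\sum_{k\le n}W(a_k)=\sum_{k\le n}f_j(s_k)+O\big(W(t_j')\big)\qquad(n\le2^j).
\]
Choose $j$ with $2^{j-1}<N\le2^j$. For large $Q$ we have $N\le t_j\le T-1$ and
$\max\{T,t_j'\}\le T'-1$. Also $W(y)\le G(y+1)$, and $\nu(f_j)$ is bounded
independently of $j$. Thus (\ref{sandwich}) yields
\begin{align*}
M_Q(x)={}&\frac N{\log2}\sum_{m\le t_j}w(m)\log\left(1+\frac1m\right)\\
&+O\left(G(T)^{1/2}N^{1/2}(\log N)^{1/2+\epsilon}+G(T')\right).
\end{align*}
Extending the sum to $m\le T$ changes the main term by
$O(NW(T)/t_j)=O(G(T'))$. The extended sum is still bounded, so (\ref{Nest})
gives the result.
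\end{proof}

It remains to justify our remark that (\ref{olderror}) fails for
$\gamma\ge1$. Let $g$ be the indicator function of $\{1\}$ under (A), or of
$\{2\}$ under (B). The growth hypothesis then holds for every $\gamma$, and
$M_Q(x)=N+O(1)$ by (\ref{sandwich}). If $\gamma\ge1$ and $\epsilon<3/8$ then
(\ref{olderror}) is $o((\log Q)^{1/2})$. Since $N(q_n,x)=n$, such an error
term would force $\log q_n=\lambda n+o(n^{1/2})$ almost everywhere. This
contradicts the law of the iterated logarithm of Philipp and Stackelberg
\cite{stackelberg}, according to which
\[
\limsup_{n\to\infty}\frac{|\log q_n-\lambda n|}{(n\log\log n)^{1/2}}
\]
is almost everywhere equal to a positive constant.

\begin{thebibliography}{99}

\bibitem{aggarwal}
G.~Aggarwal and A.~Ghosh, \emph{L\'evy--Khintchine theorems: effective results
and central limit theorems}, arXiv:2504.20718.

\bibitem{diamond}
H.~G.~Diamond and J.~D.~Vaaler, \emph{Estimates for partial sums of continued
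fraction partial quotients}, Pacific J. Math. \textbf{122} (1986), 73--82.

\bibitem{durrett}
R.~Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge
University Press, 2019.

\bibitem{gordin}
M.~I.~Gordin and B.~A.~Lif\v{s}ic, \emph{The central limit theorem for
stationary Markov processes}, Dokl. Akad. Nauk SSSR \textbf{239} (1978),
766--767.

\bibitem{haynes}
A.~K.~Haynes, \emph{Intermediate convergents and a metric theorem of
Khinchin}, Bull. London Math. Soc. \textbf{41} (2009), 396--410. Our comments
refer to the version arXiv:0907.0161.

\bibitem{haynes2}
A.~K.~Haynes, \emph{Quantitative ergodic theorems for weakly integrable
functions}, arXiv:1112.1585.

\bibitem{HV}
A.~K.~Haynes and J.~D.~Vaaler, \emph{Martingale differences and the metric
theory of continued fractions}, arXiv:0906.5428.

\bibitem{iosifescu}
M.~Iosifescu, \emph{A very simple proof of a generalization of the
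Gauss--Kuzmin--L\'evy theorem on continued fractions, and questions related},
Rev. Roumaine Math. Pures Appl. \textbf{37} (1992), 901--914.

\bibitem{IK}
M.~Iosifescu and C.~Kraaikamp, \emph{Metrical Theory of Continued Fractions},
Kluwer, Dordrecht, 2002.

\bibitem{kamienski}
P.~Kamie\'nski, \emph{A quantitative version of the theorem on Khintchine's
constant}, arXiv:1903.00255.

\bibitem{khinchin}
A.~Khintchine, \emph{Metrische Kettenbruchprobleme}, Compositio Math.
\textbf{1} (1935), 361--382.

\bibitem{philipp}
W.~Philipp, \emph{Some metrical theorems in number theory}, Pacific J. Math.
\textbf{20} (1967), 109--127.

\bibitem{stackelberg}
W.~Philipp and O.~P.~Stackelberg, \emph{Zwei Grenzwerts\"atze f\"ur
Kettenbr\"uche}, Math. Ann. \textbf{181} (1969), 152--156.

\bibitem{devroedt}
C.~de~Vroedt, \emph{Metrical problems concerning continued fractions},
Compositio Math. \textbf{16} (1964), 191--195.

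\end{thebibliography}

\end{document}
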